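\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\sX}{\mathcal X}
\newcommand{\sD}{\mathcal D}
\newcommand{\NS}{\operatorname{NS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Ruled divisors on IHS manifolds and small periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beri, Mongardi and Pacienza on the existence of infinitely many ample ruled divisors on projective manifolds of $K3^{[n]}$ or generalized Kummer type. We also remove its restrictions on the Picard number and on the field of definition. The controlled degeneration technique is replaced by the pigeonhole principle and an estimate in one complex variable.
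\end{abstract}
\maketitle

\section{Introduction}

Rational curves are expected to be Zariski dense in every projective irreducible holomorphic symplectic (IHS) manifold, in the following precise form.

\begin{conjecture}\label{conj}
A projective IHS manifold contains infinitely many distinct ample ruled divisors.
\end{conjecture}

As in \cite{Reg}, an effective divisor is \emph{ruled} (or uniruled) if each of its components is covered by rational curves. We count divisors as distinct only if their supports differ.

For $K3$ surfaces see \cite{BT,BHT,LL,CGL}. For manifolds of $K3^{[n]}$ or generalized Kummer type, ruled divisors were constructed in \cite{CMP,MP}, and infinitely many were found in \cite{Reg} under additional assumptions. Beri, Mongardi and Pacienza \cite[Theorem 1.4]{BMP} obtain Conjecture \ref{conj} for these types in two cases: when the Picard number is at least two and not maximal, and when the manifold is not defined over $\overline\Q$. Both cases are contained in the following statement.

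\begin{theorem}\label{thm:main}
Let $X$ be a projective IHS manifold of $K3^{[n]}$ or generalized Kummer type, $n\ge2$, and let $H$ be an ample divisor.
\begin{itemize}
\item[(1)] $X$ contains infinitely many prime ruled divisors, and each is a component of a ruled divisor in some $|mH|$. In particular, $X$ contains infinitely many distinct ample ruled divisors.
\item[(2)] If $X$ is not defined over $\overline\Q$, then infinitely many of its prime ruled divisors are themselves ample.
\end{itemize}
\end{theorem}

Our tool is a bound on the speed at which a ruled divisor can move in a family.

\begin{theorem}[Slow degeneration]\label{thm:slow}
Let $\sX\subset\PP^N\times S$ be a smooth family of IHS manifolds over a ball $S$ centred at $0$. Let $Y\subset X_0$ be closed and let $U\subset\sX$ be an open neighbourhood of $Y$. There is $c>0$ with the following property. Let $\Delta$ be the intersection of $S$ with a complex line through $0$, and let $\sD\subset\sX_\Delta$ be a prime divisor whose fibres are unions of rational curves of degree at most $d$. If $\sD_0\subset Y$, then
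\[
\sD_s\subset U\qquad\text{for }|s|\le c\,d^{-3/2}.
\]
\end{theorem}

Let $t=b_2(X)-\rho(X)$. If $t\ge4$, the pigeonhole principle gives transcendental classes of size about $d$ that become algebraic at distance $O(d^{-2})$ from $X$. There we find a ruled divisor with a new class and regenerate it, using curves of degree $O(d)$. Since $d^{-2}$ is much smaller than $d^{-3/2}$, the resulting families cannot all specialize into a fixed divisor of $X$. The cases $t=2,3$ are handled with a Lagrangian fibration.

We use no result of \cite{BMP} or \cite{CGL}. In particular we avoid the marked point trick, the case of $K3$ surfaces, the density of Hilbert schemes in moduli, the cone conjecture, and the finiteness of reflective lattices.

Gluing curves on a fibre of larger Picard number is the strategy of \cite{BHT,LL}. It was developed into regeneration in \cite{CGL}, and for IHS manifolds in \cite{Reg}. Section \ref{s:reg} adds to it a control of the class. The use of a dominating twist in Section \ref{s:twist} goes back to Bogomolov and Tschinkel \cite{BT}. For IHS manifolds, such twists and their isotropic classes were used by Gong \cite{Gong} to study rational points.

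\begin{remark}\label{rem:prime}
The ample divisors in item (1) may be reducible. If \cite[Theorem 1.4]{BMP} is read as asking for divisors that are both prime and ample, then we prove it except for the countably many $X$ defined over $\overline\Q$ with $\rho(X)\ge2$. For these we obtain infinitely many prime ruled divisors, but we do not prove that they are ample.

The controlled degeneration principle \cite[Theorem 1.8]{BMP} is meant to supply this refinement, but its proof appears to have a gap. In the notation used there, item (v) is needed on every component of $\varphi^{-1}(B)$ dominating $B$, while the hypothesis provides it on one. Integral rational curves can in fact break while the Picard lattice stays constant. Consider the elliptic $K3$ surfaces
\[
y^2=x\bigl(x^2+s\,a(z)x+b(z)\bigr),
\]
with $a,b$ very general of degrees $4$ and $8$. They all have $\rho\ge10$. Equality holds for $s=0$, since those surfaces have five moduli and an automorphism multiplying the $2$-form by $i$. Yet the integral nodal fibres over $s^2a^2=4b$ tend to reducible fibres as $s\to0$. The fibre class is not ample, so this example bears on the argument and does not refute the principle.
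\end{remark}

Throughout, $X$ has dimension $2n$, symplectic form $\sigma$ and Beauville--Bogomolov--Fujiki form $q$. We use $q$ to regard curve classes as elements of $H^2(X,\Q)$. The transcendental lattice $T=\NS(X)^\perp$ has rank $t$, and its dual $T^\vee$ is the orthogonal projection of $H_2(X,\Z)$ to $T_\Q$. All stable maps have genus zero. The general facts on IHS manifolds that we need are in \cite{Huy99}.

\section{Regenerations of bounded degree}\label{s:reg}

The first lemma is a standard use of Mumford's argument, cf.\ \cite{AV,CMP}.

\begin{lemma}\label{lem:ruling}
Let $X$ be a projective IHS manifold.
\begin{itemize}
\item[(1)] A prime ruled divisor $D$ contains a unique rational curve through its very general point. We call these curves the \emph{rulings} of $D$ and write $R_D$ for their class. There is a positive measure $\mu$ on the family of rulings such that
\begin{equation}\label{eq:fubini}
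\int_D\theta\wedge(\sigma\bar\sigma)^{n-1}=\int\Bigl(\int_C\theta\Bigr)d\mu(C)
\end{equation}
for $(1,1)$-forms $\theta$. The class $[D]$ is a positive multiple of $R_D$.
\item[(2)] Let $M$ be an irreducible family of stable maps whose images cover a divisor. Then every non-contracted component of the very general member sweeps out a prime divisor and maps onto one of its rulings. The image cycles depend on $2n-2$ parameters.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (2). After shrinking $M$ and taking a finite cover, $M$ is smooth and the components form families $F_i\colon M\times\PP^1\to X$ glued along sections. As $\PP^1$ has no holomorphic $1$-forms, $F_i^*\sigma$ is the pull-back of a closed $2$-form $\sigma_M$ on $M$. This form does not depend on $i$, because the curves are connected.

Let $Z_i$ be the variety swept out by a non-contracted component. Its curves are tangent to the kernel of $\sigma|_{Z_i}$. Hence $Z_i\ne X$, and generically
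\[
\operatorname{rk}\sigma_M=\operatorname{rk}\sigma|_{Z_i}\le\dim Z_i-1.
\]
On a divisor $\sigma$ has rank $2n-2$. One $Z_i$ is a divisor, so all are, and their curves are the leaves of the rank one foliations $\ker\sigma|_{Z_i}$. These leaves do not move along $\ker\sigma_M$, which has codimension $2n-2$. This proves (2) and the uniqueness in (1).

Formula \eqref{eq:fubini} is Fubini's theorem, with $\mu$ induced by $(\sigma_M\bar\sigma_M)^{n-1}$ on the family of rulings. For closed $\theta$, its left side is a fixed positive multiple of $q(D,\theta)$ by the Fujiki relation. This gives the last claim of (1).
\end{proof}

From now on, except in Section \ref{s:slow}, all manifolds are of $K3^{[n]}$ or generalized Kummer type. Our only source of rational curves is the following result; see also \cite[Proposition 2.1]{Reg}.

\begin{theorem}[\cite{CMP,MP}]\label{thm:exist}
There is a constant $q_0$, depending only on the deformation type, such that every primitive ample class $\gamma\in H_2(X,\Z)$ with $q(\gamma)>q_0$ is the class of a family of stable maps whose images cover a divisor.
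\end{theorem}

\begin{corollary}\label{cor:sum}
Let $X$ be projective. Every primitive Hodge class $\gamma\in H_2(X,\Z)$ in the positive cone with $q(\gamma)>q_0$ is a sum of classes $R_D$. If $\rho(X)\ge2$, the convex cone spanned by the ruled divisors contains the open positive cone of $\NS(X)_\R$.
\end{corollary}

\begin{proof}
On a very general deformation of $(X,\gamma)$ the class $\gamma$ is ample. By properness of the space of stable maps and semicontinuity of dimension, the stable maps of class $\gamma$ also cover a divisor of $X$. Now apply Lemma \ref{lem:ruling}. If $\rho(X)\ge2$, the rays of such classes $\gamma$ are dense in the positive cone, which gives the second claim.
\end{proof}

Fix a projective $X$. Let $\sX\subset\PP^N\times S$ be the local universal deformation of $X=X_0$ along which all of $\NS(X)$ stays algebraic, with $S$ a small ball. We identify the cohomology of the fibres. Let $h$ be the positive real multiple of the hyperplane class with $q(h)=1$.

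For $y\in S$, the form $q$ is negative definite on $T_\R\cap H^{1,1}(X_y)$, and on this space we write $|x|=\sqrt{-q(x)}$. Call $y$ \emph{special} if $T^\vee\cap H^{1,1}(X_y)\neq0$, and let $\ell(y)$ be the length of a shortest nonzero vector of this lattice. Since $T^\vee$ is discrete and $0$ is not special, $\ell(y)\to\infty$ as $y\to0$.

\begin{proposition}\label{prop:reg}
Let $y$ be a special point close enough to $0$, and let $\Delta\to S$ be a holomorphic disc through $0$ and $y$. There are an ample class $\beta\in\NS(X)_\Q$ with
\[
\ell(y)\le h\cdot\beta\le3\ell(y)
\]
and a prime divisor $\sD\subset\sX_\Delta$ such that:
\begin{itemize}
\item[(a)] every fibre $\sD_s$ is a union of images of stable maps of class $\beta$;
\item[(b)] for general $s$, every component $D$ of $\sD_s$ has $R_D=\beta$;
\item[(c)] $\sD_y$ has a component whose class is not in $\NS(X)$.
\end{itemize}
\end{proposition}

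\begin{proof}
\emph{Step 1: two divisors on $X_y$.} Fix a small $\varepsilon>0$. A class in the positive cone that is positive on all rational curves is K\"ahler \cite{Bou,Huy03}. So $h+(1-\varepsilon)u$ is K\"ahler on $X$ for every unit vector $u\in T_\R\cap H^{1,1}(X)$. By openness of the K\"ahler condition and compactness, the same holds on $X_y$ for $y$ near $0$. Hence every effective curve class $R$ on $X_y$, with projection $R^T\in T^\vee$, satisfies
\begin{equation}\label{eq:kahler}
h\cdot R\ge(1-\varepsilon)|R^T|.
\end{equation}

Let $\tau$ be a shortest vector, of length $\ell=\ell(y)$. Choose $\gamma_\pm\in H_2(X,\Z)$ with $\gamma_\pm^T=\pm\tau$ whose projections to $\NS(X)_\R$ lie at bounded distance from $(1+\varepsilon)\ell h$. These classes are primitive because $\tau$ is. For large $\ell$ they lie in the positive cone of $X_y$, have square greater than $q_0$, and satisfy $h\cdot\gamma_\pm\le(1+2\varepsilon)\ell$.

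By Corollary \ref{cor:sum}, each $\gamma_\pm$ is a sum of classes of rulings. By \eqref{eq:kahler}, a summand with nonzero projection to $T^\vee$ has $h$-degree at least $(1-\varepsilon)\ell$. So there is exactly one such summand. It is the class $R_\pm$ of the rulings of a prime divisor $P_\pm\subset X_y$, and $R_\pm^T=\pm\tau$.

The remainder $\gamma_\pm-R_\pm\in\NS(X)_\Q$ is effective of $h$-degree at most $3\varepsilon\ell$. Its norm is $O(\varepsilon\ell)$, since a fixed neighbourhood of $h$ in $\NS(X)_\R$ stays ample on $X_y$. Thus
\[
R_\pm=\ell\bigl(h+O(\varepsilon)\bigr)\pm\tau,
\]
with the error in $\NS(X)_\R$. For small $\varepsilon$, the class $\beta=R_++R_-$ is therefore ample of the required degree, and $q(R_+,R_-)>0$.

\emph{Step 2: gluing.} As $P_-\cdot R_+>0$, every ruling of $P_+$ meets a ruling of $P_-$ or a limit of such rulings. Attaching them gives an irreducible family $\Gamma$ of stable maps of class $\beta$ covering $P_+$. By Lemma \ref{lem:ruling}(2), each non-contracted component of the attached curve sweeps out a divisor, necessarily $P_-$, and maps onto a ruling. Comparing degrees, a very general $f_0\in\Gamma$ has just two components, which map birationally onto a ruling of $P_+$ and a ruling of $P_-$.

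Let $M$ be a component of $\overline M_0(X_y,\beta)$ through $f_0$. It contains $\Gamma$. Like $f_0$, its general member has no contracted component and has reduced image cycle, so it is determined by that cycle up to finitely many choices. Lemma \ref{lem:ruling}(2) gives $\dim M=2n-2$.

\emph{Step 3: deforming.} We use the usual dimension count, cf.\ \cite[Proposition 3.1]{CMP}. Over the full deformation space of $X_y$, the space of stable maps has dimension at least $\dim\operatorname{Def}(X_y)+2n-3$ at $f_0$. It lies over the smooth hypersurface on which $\beta$ is a Hodge class. Its pull-back to $\Delta$ therefore has a component $W$ through $f_0$ of dimension at least $2n-1$. By Step 2, $W$ contains $\Gamma$ and dominates $\Delta$.

Near $f_0$, a reducible member of $W$ has components of classes $R_\pm$. These are not Hodge classes on $X_0$, hence not on the general fibre over $\Delta$. So the general member of $W$ is irreducible and birational onto its image. The locus $\sD$ swept out by $W$ is then an irreducible closed analytic set. It dominates $\Delta$ and contains $P_+$, and it is not all of $\sX_\Delta$ because the fibres are not uniruled. Thus $\sD$ is a prime divisor satisfying (a) and (c). For general $s$, the irreducible members that are birational onto their image are dense in $W_s$, which gives (b).
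\end{proof}

\section{Slow degenerations}\label{s:slow}

Here we prove Theorem \ref{thm:slow}. Let $\B\subset\C^{2n}$ be the unit ball and put $\psi(x)=1-|x|^2$. Let $Z=\C/2\pi i\Z$, with coordinate $u$. Unless stated otherwise, functions of one complex variable are integrated against Lebesgue measure. The first lemma is a variant of the estimate for long cylinders of small area familiar from Gromov compactness.

\begin{lemma}\label{lem:cyl}
Let $\Omega\subset Z$ be open and let $g\colon\Omega\to\B$ be holomorphic, with $|g|\to1$ at each boundary point of $\Omega$ in $Z$. If $g(u_0)=0$, then
\[
\min\bigl(1,|g'(u_0)|\bigr)\le C\int_\Omega e^{-|\operatorname{Re}(u-u_0)|}\,|g'|^2
\]
for an absolute constant $C$.
\end{lemma}

\begin{proof}
Take $u_0=0$ and put $a=10^{-3}$. We claim that if the integral of $|g'|^2$ over $\Omega\cap\{|\operatorname{Re}u|\le L\}$ is at most $a$, then $\min(1,|g'(0)|)\le Ce^{-L}$. The lemma follows by taking the supremum of such $L$: if it is finite, the integral in the statement is at least $ae^{-L-1}$, and otherwise $g'(0)=0$.

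To prove the claim we may assume $L\ge3$. Extend $|g|$ by $1$ to a continuous function on $Z$. By Cauchy--Schwarz, each of the two bands $L-1\le\pm\operatorname{Re}u\le L$ contains a circle $\operatorname{Re}u=\text{const}$ on which $|g|$ varies by at most $\sqrt{2\pi a}<1/8$. So there is an open interval $J\subset(0,1)$ of length $1/4$ that $|g|$ avoids on both circles.

Let $A$ be the annulus between the circles, and suppose $A\not\subset\Omega$. Then $|g(u_1)|$ is the midpoint of $J$ for some $u_1\in A$. The restriction of $g$ to $A\cap\Omega$ is proper over the ball of radius $1/8$ centred at $g(u_1)$. By Lelong's inequality its area is at least $\pi/64>a$, a contradiction.

Hence $g$ is defined and bounded by $1$ on $|\operatorname{Re}u|<L-1$. Writing $g=\sum c_me^{mu}$, we get $|c_m|\le e^{-|m|(L-1)}$, and so $|g'(0)|\le Ce^{-L}$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\B$ be a coordinate ball in a complex manifold $X$, relatively compact in its chart. For every holomorphic map $f\colon\PP^1\to X$, every $\zeta\in\C$ and every $k\ge4$,
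\[
\int_{f^{-1}(\B)}\psi(f)^k\,\frac{|f'(z)|}{|z-\zeta|}\ \le\ C\sqrt k\int_{f^{-1}(\B)}\psi(f)^{k-1}|f'(z)|^2
\]
for an absolute constant $C$.
\end{lemma}

\begin{proof}
Substitute $z=\zeta+e^u$, let $f'$ now denote $df/du$, and write $\psi$ for $\psi(f)$. The inequality becomes $\int\psi^k|f'|\le C\sqrt k\int\psi^{k-1}|f'|^2$.

Give $\B$ the Hermitian metric
\[
\|\xi\|_x^2=\frac{k\,|\xi|^2}{\psi(x)}+\frac{k^2\,|\langle\xi,x\rangle|^2}{\psi(x)^2}.
\]
On the ellipsoid $E_x=\{x':\|x'-x\|_x<1\}$ we have
\[
|x'-x|^2<\psi(x)/k,\qquad |\psi(x')-\psi(x)|<3\psi(x)/k.
\]
So $\overline{E_x}\subset\B$, and on $E_x$ both the function $\psi^k$ and the metric agree with their values at $x$ up to absolute factors.

Put $r=\|f'\|_f$. Identify $E_{f(u_0)}$ affinely with the unit ball and apply Lemma \ref{lem:cyl} on its preimage. This gives
\[
\bigl(\psi^k\min(1,r)\bigr)(u_0)\le C\int e^{-|\operatorname{Re}(u-u_0)|}\psi^kr^2 .
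\]
Integrate over $u_0$ and use $r\le\min(1,r)+r^2$. We obtain
\[
\sqrt k\int\psi^k|f'|\le\int\psi^kr\le C\int\psi^kr^2 .
\]
Finally, $\psi^k$ extends by zero to a $C^2$ function on $\PP^1$, so its Laplacian has integral zero. That is,
\[
(k-1)\int\psi^{k-2}|\langle f',f\rangle|^2=\int\psi^{k-1}|f'|^2 .
\]
Hence $\int\psi^kr^2\le3k\int\psi^{k-1}|f'|^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bezout}
Let $X\subset\PP^N$ be an IHS manifold of degree $e$. A reduced divisor $D\subset X$ that is a union of rational curves of degree at most $d$ has degree at most $e^{(N+1)(d+1)}$.
\end{lemma}

\begin{proof}
The affine cone $\widehat X$ is cut out set-theoretically by equations of degree at most $e$. So is the set $V\subset\C^{(N+1)(d+1)}$ of polynomial maps $f\colon\C\to\widehat X$ of degree at most $d$. By B\'ezout's inequality, the degrees of the components of $V$ add up to at most $e^{(N+1)(d+1)}$.

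Consider the components containing a map whose projectivization is nonconstant. Their images under the linear map $f\mapsto f(0)$ cover the cone over $D$. None is dense in $\widehat X$, since $X$ is not uniruled. So the cone over each component of $D$ is the closure of one of these images. Linear maps do not increase degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
The set $X_0\setminus U$ is compact. It is therefore enough to shrink $S$, fix a relatively compact product chart $\B\times S\subset\sX$ disjoint from $Y$, and show that $\sD_s$ misses $\frac12\B$ for $|s|\le cd^{-3/2}$. Below, constants depend only on $\sX$ and the chart, and $s$ also denotes a unitary coordinate on $\Delta$.

Let $\omega$ be the flat K\"ahler form of $\B$, and put
\[
I_k(s)=\int_{\sD_s\cap\B}\psi^k\,\omega^{2n-1}.
\]
Here $\sD_s$ is counted with multiplicities, so $I_k$ is continuous for $k\geq1$. For $k\ge2$ it is $C^1$ off a discrete set, as one sees on a resolution of $\sD$. We claim that for $k\ge4$ and for $s$ outside a countable set,
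\begin{equation}\label{eq:ode}
|\nabla I_{k+1}(s)|\le C\,d\,k^{3/2}\,I_{k-1}(s).
\end{equation}

Stratify the space of maps from $\PP^1$ to fibres of $\sD$ into countably many manifolds, and discard the critical values of their projections to $\Delta$. Discard also the $s$ for which $\sD_s$ is not reduced. Only countably many values are lost. For the others, every map $f\colon\PP^1\to\sD_s$ extends to a holomorphic family $F$ of maps to the nearby fibres of $\sD$.

Let $v$ be the normal velocity of the hypersurface $\sD_s\cap\B$, defined on its smooth locus. Since $\omega$ is closed, differentiation under the integral gives
\begin{equation}\label{eq:var}
|\nabla I_{k+1}(s)|\le Ck\int_{\sD_s\cap\B}\psi^k|v|\,\omega^{2n-1}.
\end{equation}

We estimate $v$ along a ruling, with normalization $f\colon\PP^1\to\sD_s$. Choose symplectic forms $\sigma_s$ varying holomorphically. Choose also a smooth $(1,0)$ vector field $\Theta$ on $\sX_\Delta$ that lifts $\partial_s$ and equals $\partial_s$ on the chart. Taking $\Theta$ linear in the direction of $\Delta$ makes its bounds uniform. The field $\xi=\partial_sF-\Theta\circ f$ is tangent to $X_s$, and
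\[
\eta(z)\,dz=\sigma_s(\xi,f')\,dz
\]
is a smooth $(1,0)$-form on $\PP^1$. Its only non-holomorphic ingredient is $\Theta$. So $\bar\partial(\eta\,dz)$ is bounded by a constant times the pull-back of the Fubini--Study form, and $\int_\C|\partial_{\bar z}\eta|\le Cd$. As $\eta$ vanishes at infinity, the Cauchy--Pompeiu formula gives
\begin{equation}\label{eq:cauchy}
|\eta(z)|\le\frac1\pi\int_{\zeta\in\C}\frac{|\partial_{\bar z}\eta(\zeta)|}{|z-\zeta|}.
\end{equation}

In the chart, $v$ is the normal component of $\xi$. Since rulings are tangent to $\ker\sigma_s|_{\sD_s}$, the linear form $\sigma_s(\,\cdot\,,f')$ vanishes on the tangent hyperplane of $\sD_s$. Its norm is comparable to $|f'|$. Hence $|v|\,|f'|\le C|\eta|$. Together with \eqref{eq:cauchy} and Lemma \ref{lem:weight}, this yields
\[
\int\psi^k|v|\,|f'|^2\le C\int\psi^k|\eta|\,|f'|\le Cd\sqrt k\int\psi^{k-1}|f'|^2 .
\]
Integrate this over the rulings of each component of $\sD_s$, using \eqref{eq:fubini}. The forms $\omega^{2n-1}$ and $\omega\wedge(\sigma_s\bar\sigma_s)^{n-1}$ are positive on every complex hyperplane, hence uniformly comparable there by compactness. So the integral in \eqref{eq:var} is at most $Cd\sqrt k\,I_{k-1}(s)$, which proves \eqref{eq:ode}.

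Now take $k=d+3$. By Lemma \ref{lem:bezout}, the volume $I_0(s)$ is at most $C^d$ for the $s$ under consideration. H\"older's inequality gives
\[
I_{k-1}\le I_0^{2/(k+1)}I_{k+1}^{(k-1)/(k+1)}\le C\,I_{k+1}^{(k-1)/(k+1)}.
\]
By \eqref{eq:ode} and continuity, the function $G=I_{k+1}^{2/(k+1)}$ is Lipschitz with constant $Cd^{3/2}$. Moreover $G(0)=0$.

If $\sD_s$ meets $\frac12\B$, then Lelong's inequality bounds its volume in $\frac34\B$ from below. As $\psi\ge7/16$ there, $G(s)$ is at least a positive constant independent of $d$. This is impossible for $|s|\le cd^{-3/2}$ if $c$ is small.
\end{proof}

\section{Applications}

We return to the family $\sX\to S$ of Section \ref{s:reg}.

\begin{proof}[Proof of Theorem \ref{thm:main}, item (1), for $t\ge4$]
First, for any $t$, a prime ruled divisor $D$ is a component of a ruled divisor in some $|mH|$. This is clear if $\rho(X)=1$. Otherwise $H-\varepsilon D$ lies in the positive cone for small rational $\varepsilon>0$, and by Corollary \ref{cor:sum} it is a nonnegative rational combination of ruled divisors.

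Suppose now that $X$ has only finitely many prime ruled divisors, and let $Y$ be their union. Let $U\subset\sX$ be an open neighbourhood that deformation retracts onto $Y$. A divisor of a fibre that lies in $U$ is homologous in $\sX$ to a combination of components of $Y$. Its class therefore belongs to $\NS(X)$.

Fix a norm $\|\cdot\|$ on $T_\R$. The period map $\tau\mapsto q(\sigma_0,\tau)$ is injective on $T^\vee$. As $t\ge4$, there are $m^4$ vectors of $T^\vee$ of norm $O(m)$, and their periods lie in a disc of radius $O(m)$. Two of these periods are at distance $O(1/m)$. Taking differences and letting $m$ grow, we find $\tau\in T^\vee$ of arbitrarily large norm with
\[
|q(\sigma_0,\tau)|\le C/\|\tau\|.
\]

The holomorphic functions $\varphi_\tau(s)=q(\sigma_s,\tau)/\|\tau\|$ are uniformly bounded near $0$, and $|\varphi_\tau(0)|\le C\|\tau\|^{-2}$. By the local Torelli theorem, $\sigma_0$ and the first derivatives of $\sigma_s$ at $0$ span $\sigma_0^\perp\subset T_\C$. No nonzero real vector is orthogonal to this space, so $|d\varphi_\tau(0)|$ is bounded below for large $\|\tau\|$. Hence $\varphi_\tau$ has a zero $y$ with
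\[
|y|\le C\|\tau\|^{-2}.
\]
This point is special, and $\ell(y)\le C\|\tau\|$.

Apply Proposition \ref{prop:reg} to the line through $0$ and $y$. The fibres of the resulting divisor $\sD$ are unions of rational curves of degree at most $d=O(\|\tau\|)$. In particular $\sD_0\subset Y$. For large $\|\tau\|$ we have $|y|\le cd^{-3/2}$, so Theorem \ref{thm:slow} gives $\sD_y\subset U$. This contradicts Proposition \ref{prop:reg}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item (2)]
Spread out $X$, together with generators of its Picard group, over a smooth irreducible $\overline\Q$-variety $B$. Then $X$ is the fibre over a $\overline\Q$-generic point $b\in B(\C)$. The induced germ $(B,b)\to(S,0)$ is not constant, since otherwise $X$ would be isomorphic to the fibre over a nearby $\overline\Q$-point.

Choose a small disc $\Delta\subset B(\C)$ through $b$ on which this map is not constant. All but countably many $s\in\Delta$ are $\overline\Q$-generic. For these, $X_s$ is conjugate to $X$ by an automorphism of $\C$, compatibly with the chosen line bundles.

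In a nontrivial family over a disc, the points where the Picard number jumps are dense \cite{Og}. So $\Delta$ contains special points $y$ arbitrarily close to $b$. By Proposition \ref{prop:reg}(b), a very general $X_s$ contains a prime ruled divisor $D$ with $R_D=\beta$. By conjugation so does $X$, and this divisor is ample by Lemma \ref{lem:ruling}(1). Since $h\cdot\beta\ge\ell(y)\to\infty$, we obtain infinitely many.
\end{proof}

\section{Existence from twists}\label{s:twist}

It remains to prove item (1) when $t\le3$. As $b_2$ is $23$ or $7$, either $\rho(X)\ge5$, or $\rho(X)=4$ and $X$ is of generalized Kummer type. We use three facts on monodromy.
\begin{itemize}
\item The monodromy group has finite index in $O(H^2(X,\Z))$ \cite{Mar11}.
\item The reflection in a prime divisor of negative square is an integral monodromy operator \cite[Theorem 1.1]{Mar13}.
\item In the generalized Kummer case, a monodromy operator acts on the discriminant group $\Z/(2n+2)$ as multiplication by its determinant \cite[Theorem 2.3]{Mon}.
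\end{itemize}

\begin{lemma}\label{lem:lattice}
Suppose that $X$ is projective, that $t\le3$, and that $X$ has only finitely many prime ruled divisors $D_i$.
\begin{itemize}
\item[(1)] For every primitive isotropic $f\in\NS(X)$, the determinant of the lattice $(f^\perp\cap\NS(X))/\Z f$ is bounded in terms of the deformation type.
\item[(2)] Some IHS manifold birational to $X$ has a Lagrangian fibration over $\PP^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi\subset\NS(X)_\R$ be the rational polyhedral cone defined by $q(x,D_i)\ge0$ for all $i$. It contains the ample cone. By Corollary \ref{cor:sum} and duality, it lies in the closed positive cone. Each of its extremal rays is orthogonal to $\rho(X)-1$ independent classes $D_i$.

(1) We may assume $q(f,H)>0$. If $q(f,D_i)<0$, then $q(D_i)<0$, and reflecting in $D_i$ lowers the positive integer $q(f,H)$. So we may assume $f\in\Pi$. Being isotropic, $f$ spans an extremal ray. The definite lattice in the statement is then spanned over $\Q$ by classes $D_i$ of negative square. A primitive vector $e$ whose reflection is integral has $|q(e)|\le2|\det H^2(X,\Z)|$. Hadamard's inequality gives the bound.

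(2) We first show that $\NS(X)$ has a nonzero isotropic vector. For $\rho(X)\ge5$ this is Meyer's theorem. In the remaining case, suppose an extremal ray of $\Pi$ has positive square. The reflections in the $D_i$ orthogonal to it generate a finite reflection group of rank three. Such a group contains reflections in two orthogonal vectors $e,e'$.

Both reflections act as $-1$ on the discriminant group. Let $x$ be a vector of the dual lattice with $q(x)=-1/(2n+2)$. Then $2x$ is congruent modulo $H^2(X,\Z)$ to a rational multiple of $e$, and also to one of $e'$. It follows that $q(2x)=-2/(n+1)$ is an integer, which is false for $n\ge2$. So the extremal rays of $\Pi$ are isotropic.

By the proof of (1), in all cases $\Pi$ contains a nonzero integral isotropic class. A class in the closed positive cone that is nonnegative on all ruled divisors lies in the closure of the birational K\"ahler cone \cite[Proposition 4.2]{Huy03}. For our deformation types, a primitive isotropic class in that closure defines a Lagrangian fibration over $\PP^n$ on a birational model \cite[Corollary 1.1]{Mat}.
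\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, item (1), for $t\le3$]
Suppose that $X$ has finitely many prime ruled divisors. Then so does any projective manifold with a generically finite dominant rational map to $X$, since such a map contracts only finitely many divisors. By Lemma \ref{lem:lattice}(2) we may thus assume that there is a Lagrangian fibration $\pi\colon X\to\PP^n$. Put $f=\pi^*\mathcal O(1)$.

\emph{Step 1: a dominating twist.} Through $\sigma$, a \v Cech cocycle generating $H^1(\PP^n,\Omega^1)$ gives a cocycle $(a_{ij})$ of vertical vector fields. For $s\in\C$, let $X^s$ be obtained by regluing $X$ with the automorphisms $\exp(sa_{ij})$. After scaling the cocycle, these manifolds form a deformation of $X$ with periods $\sigma+sf$ \cite[Theorem A]{AR}. They are all K\"ahler \cite[Theorem 4.7]{SV}.

Choose $\tau\in T$ with $q(\tau)>0$ and put $s_0=q(\sigma,\tau)$. The isometry
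\[
x\longmapsto x+q(x,\tau)f-q(x,f)\tau-\tfrac12q(\tau)q(x,f)f
\]
sends $\sigma$ to $\sigma+s_0f$. Replacing $\tau$ by a multiple replaces this isometry by a power, so we may assume that it is a monodromy operator. The global Torelli theorem \cite[Theorem 1.3]{Mar11} then shows that $X^{s_0}$ is bimeromorphic to $X$.

Choose a multisection of $\pi$, of degree $r$, and a large prime $p=1+jr$. If the multisection meets a general fibre in $z_1,\dots,z_r$, the formula
\[
\phi(x)=x+j\sum_i(x-z_i)
\]
defines a rational self-map of $X$ over $\PP^n$. It satisfies $\phi\circ\exp(a)=\exp(pa)\circ\phi$ for vertical fields $a$. So it glues to a generically finite dominant meromorphic map from $X'=X^{s_0/p}$ to $X^{s_0}$.

\emph{Step 2: its Picard lattice.} From the period of $X'$ we get
\[
\NS(X')=\{x\in H^2(X,\Z):\ px+q(x,f)\tau\in\NS(X)\}.
\]
This lattice has rank $\rho(X)$. Put $m=q(H,f)>0$. Then $\NS(X')$ contains $f$, the class $b=pH-m\tau$, and the orthogonal complement $K$ of $H$ and $f$ in $\NS(X)$. As $q(b)>0$, the manifold $X'$ is projective \cite{Huy99}. By Step 1 it has finitely many prime ruled divisors.

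Pairing the defining condition with $\tau$ gives $p\,q(x,\tau)+q(x,f)q(\tau)=0$. So $p$ divides $q(x,f)$ for every $x\in\NS(X')$, and hence $p$ divides $\det\NS(X')$.

The lattice $K$ has rank at least two and is nondegenerate modulo $p$, so it represents every residue. Choose $\kappa\in K$ such that $w=b+\kappa$ has $q(w)\equiv0\pmod p$. Since $q(w,f)=pm$, the class
\[
2m\,w-\frac{q(w)}p\,f\ \in\NS(X')
\]
is isotropic. Its product with $b$ is congruent to $2m^3q(\tau)\not\equiv0\pmod p$. Let $f'$ be the primitive class on its ray, and write $q(f',\NS(X'))=\delta\Z$. Then $p\nmid\delta$, and
\[
|\det\NS(X')|=\delta^2\,\bigl|\det\bigl((f'^\perp\cap\NS(X'))/\Z f'\bigr)\bigr|.
\]
So the determinant on the right is a nonzero multiple of $p$. For large $p$ this contradicts Lemma \ref{lem:lattice}(1) applied to $X'$.
\end{proof}

\end{document}
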